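# Exact rates of Gaussian approximation for conformal inference under arbitrary distribution shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gazin (2024) showed that the false coverage proportion (FCP) of split conformal prediction, seen as a process in the level, is asymptotically Gaussian when the calibration size $n$ and the test size $m$ both grow. We determine the size of the error. With $\tau=nm/(n+m)$, we couple the normalised process with its Gaussian limit at the rate $\log\tau/\sqrt\tau$, over all levels and for every ratio $n/m$, under exchangeability and under smooth shifts. This rate is optimal. We then remove all smoothness assumptions. For every pair of score distributions whose theoretical $p$-value has no atom, we compute, up to absolute constants, the largest error of the best centred Gaussian approximation over test sizes at least $m$. The upper bound rests on a change of clock for Brownian bridges that avoids the Bahadur–Kiefer remainder.

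**Keywords:** conformal prediction, distribution shift, strong approximation, P–P plot, modulus of smoothness.

## 1. Introduction

### 1.1. Background

Split conformal prediction (Vovk et al., 2005) builds prediction sets by comparing a new score with $n$ calibration scores. When one calibration sample serves $m$ test points, one wants to know the fraction $\mathrm{FCP}(t)$ of these points missed by the sets of level $t$.

Let $\tau=nm/(n+m)$ and let $I$ be the identity of $[0,1]$. Gazin (2024, Theorem 3.1) proved that, without a shift, $\sqrt\tau(\mathrm{FCP}-I)$ converges in law to a Brownian bridge as $\tau\to\infty$. If the calibration and test scores have different smooth distributions, $I$ is replaced by a curve $G$. Theorem 3.2 of that paper gives, when $n/(n+m)\to\sigma^2$,
$$\sqrt\tau\,(\mathrm{FCP}-G)\ \xrightarrow{\ \mathcal L\ }\ \sigma\,U\circ G+\sqrt{1-\sigma^2}\,G'V \tag{1}$$
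on compact subsets of $(0,1)$, with independent Brownian bridges $U$ and $V$.

### 1.2. Aim and contributions

These theorems give no rate. Moreover, (1) excludes nonsmooth shifts and levels close to $0$ or $1$. We ask how far $\mathrm{FCP}-G$ is from a centred Gaussian process, uniformly on $[0,1]$, for given $n$, $m$ and $G$.

1. Both limit theorems hold on $[0,1]$ at the rate $\log\tau/\sqrt\tau$, with exponential tails and no condition on $n/m$. For (1) it suffices that $G'$ is Lipschitz, and $G'$ may vanish (Theorem 3.1).
2. We give a finite-sample coupling with no assumption on the two distributions (Theorem 3.2).
3. Our main result is that this coupling has the optimal order for each continuous $G$ (Theorem 3.3). The error, maximised over test sizes at least $m$, has the order $R_n(G)+\log(1+m)/m$, where $R_n$ is a deterministic functional. For a single test size, the same order holds when $m\ge n^2$, and always up to a factor $\log\log n$ in the first term.
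4. For several standard shifts we obtain the exact order for all $n$ and $m$ (Table 1).

### 1.3. Relation to previous work

Under exchangeability, finite-sample envelopes for the FCP are given by Gazin et al. (2024) and Song et al. (2026). In that case the FCP is a geometric random walk bridge, so a logarithmic coupling at a fixed ratio $n/m$ follows from Dimitrov and Wu (2021). This description is lost under a shift. For weighted conformal prediction, Pournaderi (2026) obtains process limits, and a rate $n^{-1/4}$ up to logarithms for the maximal coverage error over a grid of levels.

The FCP is also an empirical P–P plot, or ROC curve. Applying the coupling of Komlós, Major and Tusnády (1975, 1976) to each sample separately leaves a Bahadur–Kiefer remainder, of order $n^{-1/4}$ up to logarithms; see Aly et al. (1987) and Beirlant and Deheuvels (1990). Hsieh and Turnbull (1996, Theorem 2.2) state a remainder $o(n^{-1/2}\log^2n)$ on compact subintervals, for proportional sample sizes. Beare and Kaji (2026) characterise convergence in $L^1[0,1]$. To our knowledge, matching bounds for a general $G$ are new.

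Several ideas in our proofs come from elsewhere. The interpolation in Proposition 4.1 is modelled on the one used by Peyre (2018) for Wasserstein distances. The two-ended construction in Lemma 4.2 is that of Csörgő et al. (1986). The quantities $\omega_n$ and $R_n$ are variants of the modulus and the $K$-functional of Ditzian and Totik (1987), and Section 4.5.3 parallels the strong converse inequality for Bernstein polynomials (Totik, 1994). Bounding a coupling error from below through large increments goes back to Bártfai (1966).

## 2. Preliminaries

Throughout, $n,m\ge1$, $N=n+1$, and $\|\cdot\|$ is the supremum norm on $[0,1]$. Suprema involving a derivative that exists only almost everywhere are essential suprema. The letters $c,C$ denote positive absolute constants, which may change from line to line.

### 2.1. Prediction setting

The score function is fixed. The calibration scores are $S_1,\dots,S_n$ and the test scores are $T_1,\dots,T_m$. Set
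$$p_i=\frac1N\Big(1+\sum_{k=1}^n\mathbf 1\{S_k\ge T_i\}\Big),\qquad \mathrm{FCP}(t)=\frac1m\sum_{i=1}^m\mathbf 1\{p_i\le t\}.$$

**Assumption 1.** The two samples are independent, and i.i.d. with distribution functions $F_{\rm cal}$ and $F_{\rm test}$ respectively.

Let $G(t)=1-F_{\rm test}\circ F_{\rm cal}^{-1}(1-t)$ for $0<t<1$, with $G(0)=0$ and $G(1)=1$. The next assumption is used only for lower bounds. It says that the theoretical $p$-value $\mathbb P(S_1\ge T_1\mid T_1)$ has no atom.

**Assumption 2.** $G$ is continuous on $[0,1]$.

The error of the best Gaussian approximation is
$$d_{n,m}(G)=\inf\ \mathbb E\,\|\mathrm{FCP}-G-\Gamma\|.$$
The infimum is over all centred Gaussian processes $\Gamma$ and all couplings, with outer expectation if needed. On the scale of (1), the error is $\sqrt\tau\,d_{n,m}(G)$.

### 2.2. Regularity of the shift

Put
$$\rho(t)=\min(t,1-t)+\frac1N,\qquad L(t)=1+\log(N\rho(t)),\qquad \ell(t)=\frac12\sqrt{\frac{\rho(t)}N}.$$
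The function $\rho$ is concave, $\rho$ and $\ell$ are $1$-Lipschitz, and $\ell\le\rho/2\le1/2$.

The *blocks* are the nonempty sets $B_i=\{t:2^i\le N\rho(t)<2^{i+1}\}$, $i\ge0$. For a function $f$, let $f_{(1)}\ge f_{(2)}\ge\cdots$ be the suprema of $|f|$ over the blocks, in decreasing order, and put
$$[f]=\max_p\,(1+\log p)f_{(p)}.$$
There are at most $1+\log_2N$ blocks, so
$$\|f\|\le[f]\le C\|f\|\log\log(3N). \tag{2}$$
Also $[\rho]\le C$, because the block suprema of $\rho$ decay geometrically.

Let $\mathcal H$ be the set of distribution functions $H$ on $[0,1]$ with a Lipschitz density $h$. Define
$$R_n(G,H)=\|G-H\|+\frac{\|hL\|}N+\frac{[\rho h']}N,\qquad R_n(G)=\inf_{H\in\mathcal H}R_n(G,H).$$
The second term accounts for the gaps between calibration scores, and the third for the curvature of the shift.

Two further quantities can be read directly from $G$. Let $\varepsilon(t,r)$ be the uniform distance from $G$ to the affine functions on $[t-r,t+r]\cap[0,1]$. Let $g_n(t)$ be the slope of the chord of $G$ over this interval when $r=\ell(t)$. Put
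$$\omega_n(G)=\sup_t\varepsilon(t,\ell(t)),\qquad\Lambda_n(G)=\|g_nL\|/N.$$

## 3. Rates for conformal prediction

### 3.1. Main results

We begin with the quantitative form of the two limit theorems.

**Theorem 3.1.**

(i) *If the $n+m$ scores are exchangeable and almost surely distinct, $\mathrm{FCP}$ can be coupled with a Brownian bridge $U$ so that, for all $x\ge1$,*
$$\mathbb P\Big(\|\sqrt\tau(\mathrm{FCP}-I)-U\|>C\,\frac{x+\log(1+\tau)}{\sqrt\tau}\Big)\le Ce^{-x}.$$

(ii) *Under Assumption 1, suppose $G\in C^1[0,1]$. Put $\sigma^2=n/(n+m)$ and $w_n=\sup_{|s-t|\le n^{-1/2}}|G'(s)-G'(t)|$. There is a coupling with independent Brownian bridges $U,V$ such that, for all $x\ge1$, with probability at least $1-Ce^{-x}$,*
$$\big\|\sqrt\tau(\mathrm{FCP}-G)-\sigma U\circ G-\sqrt{1-\sigma^2}\,G'V\big\|\le C\Big(\|G'\|\frac{x+\log(1+\tau)}{\sqrt\tau}+xw_n\Big).$$

Theorem 3.1 is proved in Section 4.4. If $G'$ is $K$-Lipschitz, then $w_n\le K/\sqrt\tau$, and the shift changes only the constant. We now allow arbitrary distributions, including those with atoms.

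**Theorem 3.2.** *Under Assumption 1, let $H\in\mathcal H$. There is a coupling with independent Brownian bridges $U,V$ such that, for all $x\ge1$, with probability at least $1-Ce^{-x}$,*
$$\Big\|\mathrm{FCP}-G-\frac{U\circ G}{\sqrt m}-\frac{hV}{\sqrt n}\Big\|\le C\Big(R_n(G,H)+x\,\frac{\|h\|+\|\rho h'\|}N+\frac{x+\log(1+m)}m\Big).$$

Theorem 3.2 is proved in Section 4.3. The next theorem shows that no other coupling, and no other Gaussian covariance, improves on its order.

**Theorem 3.3.** *Under Assumptions 1 and 2, for all $n,m\ge1$,*
$$c\Big(R_n(G)+\frac{\log(1+m)}m\Big)\le\sup_{m'\ge m}d_{n,m'}(G)\le C\Big(R_n(G)+\frac{\log(1+m)}m\Big). \tag{3}$$
*If $m\ge n^2$, then (3) holds with $d_{n,m}(G)$ in place of the supremum. For every $m$,*
$$d_{n,m}(G)\ge c\Big(\omega_n(G)+\Lambda_n(G)+\frac{R_n(G)}{\log\log(3N)}+\frac{\log(1+\tau)}\tau\Big). \tag{4}$$

Theorem 3.3 is proved in Section 4.5. Its constants are absolute, so $G$ may depend on $n$ and $m$. By (4), no continuous $G$ admits a normalised rate better than $\log\tau/\sqrt\tau$. Thus Theorem 3.1 is optimal under exchangeability and whenever $G'$ is Lipschitz.

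### 3.2. Applications

In this subsection only, $\asymp$ and $\lesssim$ allow constants that depend on the fixed curve $G$.

| Shift | Curve | $r_n$ |
|---|---|---|
| Exponential scores, rate $1$ to rate $\gamma\ge1$ | $G(t)=t^\gamma$ | $\log N/N$ |
| Exponential scores, rate $1$ to rate $\gamma<1$ | $G(t)=t^\gamma$ | $N^{-\gamma}$ |
| Exponential to Gamma$(2,1)$ | $G(t)=t\log(e/t)$ | $\log^2N/N$ |
| $\mathcal N(0,1)$ to $\mathcal N(\mu,1)$, $\mu>0$ | $G(t)=\Phi(\Phi^{-1}(t)+\mu)$ | $\sqrt{\log N}\,e^{\mu\sqrt{2\log N}}/N$ |
| Cusp in the likelihood ratio, $0<\beta<1$ | $G'(t)\propto1+\lvert t-\frac12\rvert^\beta$ | $N^{-(1+\beta)/2}$ |
| Piecewise constant likelihood ratio | $G\ne I$ piecewise linear | $N^{-1/2}$ |

*Table 1. In each row, $d_{n,m}(G)\asymp r_n+\log(1+m)/m$ for all $n,m$.*

To check the table we may take $N$ large, since $1/(2N)\le d_{n,m}(G)\le1$ (see Section 4.5.1).

In the first four rows, take $h$ proportional to $G'$ frozen on $[0,1/N]$ and on $[1-1/N,1]$. Then $\|G-H\|\lesssim\|h\|/N$ and $\|\rho h'\|\lesssim\|h\|$. In the second row, the block suprema of $\rho h'$ also decay geometrically. In the fourth, $G'(t)\asymp e^{\mu\sqrt{2\log(1/t)}}$ near $0$. With (2), this gives $R_n(G,H)\lesssim\|hL\|/N\asymp r_n$. The matching lower bound is $\Lambda_n$, evaluated at $t=1/2$, $0$, $N^{-1/2}$ and $e^{\sqrt{\log N}}/N$ respectively.

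In the last two rows, smooth $G$ over a width $N^{-1/2}$ around each singular point. Evaluating $\omega_n$ at such a point gives the matching lower bound. In the last row, the normalised error therefore tends to zero exactly when $m\to\infty$ and $m/n\to0$.

## 4. Proofs

The standard facts (T1)–(T5) used below are stated in Appendix B.

### 4.1. FCP decomposition

Write $S_k=F_{\rm cal}^{-1}(1-\zeta_k)$ and $T_i=F_{\rm test}^{-1}(1-\eta_i)$, with independent uniform variables $\zeta_k,\eta_i$. Let $\xi_1<\dots<\xi_n$ be the ordered $\zeta_k$. Put $\xi_0=0$, $\xi_N=1$ and $\xi(t)=\xi_{\lfloor Nt\rfloor}$. For $1\le k\le n$,
$$p_i\le k/N\iff T_i>F_{\rm cal}^{-1}(1-\xi_k)\iff\eta_i<G(\xi_k).$$
Hence, almost surely, $\mathrm{FCP}=\widehat F_m\circ A$, where $A=G\circ\xi$ and $\widehat F_m$ is the empirical distribution function of the $\eta_i$. For any bridges $U_0,U,V$,
$$\begin{aligned}\mathrm{FCP}-G-\frac{U\circ G}{\sqrt m}-\frac{hV}{\sqrt n}={}&\Big(\widehat F_m-I-\frac{U_0}{\sqrt m}\Big)\circ A+\frac{U_0\circ A-U\circ H}{\sqrt m}\\&+\frac{U\circ H-U\circ G}{\sqrt m}+\Big(A-G-\frac{hV}{\sqrt n}\Big).\end{aligned}\tag{5}$$
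With the usual choice $U=U_0$, the second term is the Bahadur–Kiefer remainder. We instead let the joint law of $(U_0,U)$ depend on the calibration sample, while both marginal laws stay fixed.

### 4.2. Change of clock

**Proposition 4.1.** *Let $H\in\mathcal H$ with $h>0$. Let $A$ be a deterministic nondecreasing function with $A(0)=0$ and $A(1)=1$. Suppose that $M$ is a symmetric Lipschitz function on $[0,1]^2$ and that, for some $\theta>0$,*
$$\sup_t|A(t)-H(t)-M(t,t)|\le\theta,\qquad\sup_s\int_0^1\frac{(\partial_tM(s,t))^2}{h(t)}\,dt\le\theta. \tag{6}$$
*Then there are Brownian bridges $U_0,U$ such that, for all $x\ge1$,*
$$\mathbb P\Big(\|U_0\circ A-U\circ H\|>C\sqrt{\theta\,(x+\log(1+1/\theta))}\Big)\le Ce^{-x}.$$

*Proof.* Any coupling works if $\theta>1$, so let $\theta\le1$ and $J=\lceil1/\theta\rceil$. For $0\le j\le J$ put $s_j=H^{-1}(j/J)$, $a_j=A(s_j)$ and $\psi_j=a_j-j/J$. Define a symmetric matrix by $\mathsf M_{ij}=M(s_i,s_j)$ for $i\ne j$ and $\mathsf M_{jj}=\psi_j$.

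Since $\int_{s_{j-1}}^{s_j}h=1/J$, the Cauchy–Schwarz inequality and (6) give, for each $i$,
$$\Big(J\sum_{j=1}^J(\mathsf M_{ij}-\mathsf M_{i,j-1})^2\Big)^{1/2}\le\sqrt\theta+\sqrt{2J}\,\theta\le3\sqrt\theta. \tag{7}$$
Writing $\psi_i-\psi_j=(\mathsf M_{ii}-\mathsf M_{ij})+(\mathsf M_{ji}-\mathsf M_{jj})$, we get $|\psi_i-\psi_j|\le6\sqrt{\theta|i-j|/J}$. In particular,
$$|\psi_i|\le6\sqrt\theta,\qquad a_j-a_{j-1}\le7\theta. \tag{8}$$

Put $\mathsf K_{ij}=\mathsf M_{ij}/2$ for $j\le i$, and $\mathsf K_{ij}=\psi_i-\mathsf M_{ij}/2$ for $j\ge i$. Then $\mathsf K_{ij}+\mathsf K_{ji}=\psi_{i\wedge j}$. Therefore the $J\times J$ matrix
$$\mathsf P_{ij}=\mathsf K_{ij}-\mathsf K_{i-1,j}-\mathsf K_{i,j-1}+\mathsf K_{i-1,j-1}$$
satisfies $\mathsf P+\mathsf P^\top=\operatorname{diag}(\psi_j-\psi_{j-1})$. For $0\le v\le1$ let
$$\mathsf D_v=\operatorname{diag}\big((1-v)/J+v(a_j-a_{j-1})\big),$$
so that $\dot{\mathsf D}_v=\mathsf P+\mathsf P^\top$.

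Starting from $Z_0\sim\mathcal N(0,\mathsf D_0)$, solve $\dot Z_v=\mathsf P\mathsf D_v^{-1}Z_v$ on $[0,1)$. The covariance $\mathsf C_v$ of $Z_v$ solves the linear equation
$$\dot{\mathsf C}_v=\mathsf P\mathsf D_v^{-1}\mathsf C_v+\mathsf C_v\mathsf D_v^{-1}\mathsf P^\top.$$
So does $\mathsf D_v$, with the same initial value. Hence $Z_v\sim\mathcal N(0,\mathsf D_v)$.

Let $W_i(v)$ be the sum of the first $i$ coordinates of $Z_v$. We have
$$\sum_{l\le i}\mathsf P_{lj}=(\mathsf K_{ij}-\mathsf K_{i,j-1})-(\mathsf K_{0j}-\mathsf K_{0,j-1}),\qquad|\mathsf K_{ij}-\mathsf K_{i,j-1}|=\tfrac12|\mathsf M_{ij}-\mathsf M_{i,j-1}|.$$
The diagonal entries of $\mathsf D_v$ are at least $(1-v)/J$, so (7) yields $\operatorname{Var}\dot W_i(v)\le9\theta/(1-v)$. Thus $W_i(1)$ exists as a limit in $L^2$, and $\|W_i(1)-W_i(0)\|_{L^2}\le6\sqrt\theta$.

The vectors $(W_i(1))_i$ and $(W_i(0))_i$ are distributed as a Brownian motion at the times $a_i$ and $i/J$ respectively. We can therefore construct Brownian bridges with
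$$U_0(a_i)=W_i(1)-a_iW_J(1),\qquad U(i/J)=W_i(0)-(i/J)W_J(0).$$
By (8), each difference $U_0(a_i)-U(i/J)$ is a centred Gaussian variable with standard deviation at most $18\sqrt\theta$. A union bound handles the points $s_i$. Between two consecutive points, $A$ and $H$ vary by at most $7\theta$, and (T3) completes the proof. ∎

### 4.3. Proof of Theorem 3.2

Extend any bridge $V$ by zero outside $[0,1]$. Let $\operatorname{osc}(t,r)$ be its oscillation on $[t-r,t+r]$, and put
$$V^*(t)=\sup\{|V(s)|:\rho(s)\le4\rho(t)\},\qquad L_x(t)=x+\log(N\rho(t)).$$

**Lemma 4.2.** *The process $\xi$ can be coupled with a Brownian bridge $V$ so that the following holds. For all $H\in\mathcal H$ and $x\ge1$, there is an event $\mathcal E_x$ of probability at least $1-Ce^{-x}$ on which, for all $t$ (almost all $t$ where $h'$ appears):*

(a) $|\xi(t)-t-V(t)/\sqrt n|\le CL_x(t)/N$.

(b) $N\operatorname{osc}(t,1/N)^2+\int_{1/N}^{2\rho(t)}\operatorname{osc}(t,r)^2r^{-2}\,dr\le CL_x(t)$.

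(c) $V^*(t)^2\le C\rho(t)L_x(t)$ *and* $|h'(t)|V^*(t)^2\le C([\rho h']+x\|\rho h'\|)$.

(d) *If $N\rho(t)\ge C_0x$, then $|\xi(t)-t|+|V(t)|/\sqrt n\le\rho(t)/2$. Otherwise $L_x(t)\le Cx$ and $|\xi(t)-t|\le Cx/N$. Here $C_0\ge1$ is absolute.*

Lemma 4.2 is proved in Appendix A. Take its coupling, and set
$$\beta_x=R_n(G,H)+x(\|h\|+\|\rho h'\|)/N,$$
so that $hL_x/N\le\beta_x$.

We may assume $h\ge1/N$. Indeed, since $\|h\|\ge1$, replacing $H$ by $(1-1/N)H+I/N$ multiplies $\beta_x$ by at most $3$. It changes $hV/\sqrt n$ by at most $\|h\|\|V\|/N$, which is at most $C\beta_x$ with probability $1-Ce^{-x}$.

**The calibration term.** We claim that, on $\mathcal E_x$,
$$\|A-H-hV/\sqrt n\|\le C\beta_x. \tag{9}$$
By (a) and $\|A-H\circ\xi\|\le\|G-H\|$, it suffices to bound the Taylor remainder $H(\xi(t))-H(t)-h(t)(\xi(t)-t)$.

If $N\rho(t)<C_0x$, the remainder is at most $C\|h\|x/N$ by (d). Otherwise, each $y$ between $t$ and $\xi(t)$ satisfies $\rho(t)\le2\rho(y)$, and $L_x(t)^2\le CxN\rho(t)$. By (a) and (c), for almost all such $y$,
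$$|h'(y)|(\xi(t)-t)^2\le C\frac{|h'(y)|V^*(y)^2}N+C\frac{\|\rho h'\|}N\,\frac{L_x(t)^2}{N\rho(t)}\le C\beta_x.$$
This proves (9).

**A symmetric extension of $hV/\sqrt n$.** Let $\overline V(s,t)$ be the average of $V$ over $[s\wedge t-1/N,\ s\vee t+1/N]$. Define
$$\vartheta=\frac{|h'|}h+\frac2\rho,\qquad D(s,t)=\Big|\int_s^t\vartheta\Big|,\qquad M(s,t)=\sqrt{\frac{h(s)h(t)}n}\,(1-D(s,t))_+\,\overline V(s,t).$$
The function $M$ is symmetric and Lipschitz. On $\mathcal E_x$, (b) gives
$$|M(t,t)-h(t)V(t)/\sqrt n|\le h(t)\operatorname{osc}(t,1/N)/\sqrt n\le C\beta_x. \tag{10}$$

Suppose $D(s,t)\le1$. Between $s$ and $t$, $\log h$ varies by at most $1$ and $\log\rho$ by at most $1/2$. It follows that $h(s)\le e\,h(t)$, that $|t-s|\le\rho(s)$, and that $|\overline V(s,t)|\le V^*(t)$. With $r=|t-s|+1/N\le2\rho(s)$, differentiating the average gives $|\partial_t\overline V(s,t)|\le\operatorname{osc}(s,r)/r$. Hence
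$$\frac{n\,(\partial_tM(s,t))^2}{h(t)}\le Ch(s)\frac{\operatorname{osc}(s,r)^2}{r^2}+C\vartheta(t)\Big(|h'(t)|+\frac{2h(t)}{\rho(t)}\Big)V^*(t)^2.$$
The function $M(s,\cdot)$ vanishes outside $\{t:D(s,t)\le1\}$, and the integral of $\vartheta$ over this set is at most $2$. By (b) and (c), on $\mathcal E_x$,
$$\sup_s\int_0^1\frac{(\partial_tM(s,t))^2}{h(t)}\,dt\le C\beta_x. \tag{11}$$

**The coupling.** Let $\Theta$ be the maximum of $1/m$ and the two suprema in (6). It is a function of $(\xi,V)$ and does not depend on $x$. By (9)–(11), $\Theta\le C\beta_x+1/m$ on $\mathcal E_x$.

Conditionally on $(\xi,V)$, draw $(U_0,U)$ from Proposition 4.1 with $\theta=\Theta$. That construction is measurable in its data. Each of $U_0$ and $U$ is conditionally a Brownian bridge, so each is independent of $(\xi,V)$. Next draw the $\eta_i$ from their conditional law given $U_0$ in (T1), using fresh randomness. They are then independent of $\xi$, so $\widehat F_m\circ A$ has the law of the FCP.

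Put $y=(x+\log(1+m))/m$. With probability at least $1-Ce^{-x}$, the four terms of (5) are bounded by
$$Cy,\qquad C\sqrt{\Theta y},\qquad C\sqrt{(\|G-H\|+1/m)\,y},\qquad C\beta_x.$$
These bounds come from (T1), Proposition 4.1, (T3) and (9) respectively. Their sum is at most $C(\beta_x+y)$. ∎

### 4.4. Proof of Theorem 3.1

For (ii), extend $G'$ to an even $2$-periodic function, and extend $G$ as its primitive. Let $H(t)$ be the average of $G$ over $[t-n^{-1/2},t+n^{-1/2}]$. Then $H\in\mathcal H$, and
$$\|G-H\|\le w_n/\sqrt n,\qquad\|h-G'\|\le w_n,\qquad\|h'\|\le w_n\sqrt n,\qquad\|h\|\le\|G'\|.$$
Apply Theorem 3.2, using $[\rho]\le C$ and $\mathbb P(\|V\|>\sqrt x)\le2e^{-2x}$. Multiply by $\sqrt\tau$, and use that $\tau\le n\wedge m$ and that $\log(1+u)/u$ decreases.

For (i), the FCP depends only on the ranks, which form a uniform permutation. We may therefore take i.i.d. uniform scores and apply (ii) with $G=I$. The process $\sigma U+\sqrt{1-\sigma^2}\,V$ is a Brownian bridge. ∎

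### 4.5. Proof of Theorem 3.3

Since $\|h\|+\|\rho h'\|\le NR_n(G,H)$, integrating the tail bound of Theorem 3.2 gives the upper bound in (3). For the lower bounds, write $d=d_{n,m}(G)$, $\omega=\omega_n(G)$ and $Y=\mathrm{FCP}-G$. Extend $G$ by $0$ to the left of $0$ and by $1$ to the right of $1$.

#### 4.5.1. Symmetry and the test sample

A centred Gaussian process has the same law as its negative. So if $\Psi$ depends on finitely many coordinates and is $1$-Lipschitz for the supremum norm,
$$|\mathbb E\Psi(Y)-\mathbb E\Psi(-Y)|\le2d. \tag{12}$$
Take $\Psi(y)=y(t)$. Since $\xi$ is constant on each $[k/N,(k+1)/N)$ and $G$ is continuous, $G$ increases by at most $2d$ on each $[k/N,(k+1)/N]$. We obtain
$$|\mathbb EG(\xi(t))-G(t)|\le d,\qquad|G(t)-G(s)|\le2d(2+N|t-s|),\qquad d\ge\frac1{2N}. \tag{13}$$

Now let $0=u_0<\dots<u_J=1$ satisfy $G(u_j)-G(u_{j-1})\le a$ for all $j$. Apply (12) to $\Psi(y)=\frac12\max_j(y(u_j)-y(u_{j-1}))$. The FCP is nondecreasing, so $\Psi(-Y)\le a/2$. Therefore
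$$\mathbb E\max_j\big(\mathrm{FCP}(u_j)-\mathrm{FCP}(u_{j-1})\big)\le2a+4d. \tag{14}$$

Choose the $u_j$ with $G(u_j)=j/J$. The left side of (14) is at least $1/m$, so $J=4m$ gives $d\ge1/(8m)$.

For $m$ larger than an absolute constant, take $J=\lceil26m/\log m\rceil$, $\nu=m/J$ and $k=\lceil4\nu\rceil\le5\nu$. Given $\xi$, the increments of $m\,\mathrm{FCP}$ are multinomial, with some probabilities $q_j$. We show that their maximum has conditional mean at least $3\nu$.

This is clear if some $q_j\ge3/J$. Otherwise at least $J/6$ indices have $q_j\ge1/(2J)$. Each of the corresponding counts is at least $k$ with probability at least
$$\binom mk(2J)^{-k}\Big(1-\frac1{2J}\Big)^m\ge\Big(\frac\nu{2k}\Big)^ke^{-\nu}\ge e^{-13\nu}\ge m^{-1/2}.$$
By (T5), all counts are below $k$ with probability at most $(1-m^{-1/2})^{J/6}\le1/4$, which proves the claim. Now (14) gives $3/J\le2/J+4d$. Thus, for every $m$,
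$$d\ge c\log(1+m)/m. \tag{15}$$

#### 4.5.2. Calibration gaps and smoothing

Apply (14) with $u_k=k/N$ and $a=2d$. Jensen's inequality, conditionally on $\xi$, gives
$$\mathbb E\max_k\big(G(\xi_k)-G(\xi_{k-1})\big)\le8d.$$

Consider a subinterval of $[0,1]$ of length $b\ge1/(22N)$, on which $G$ is within $\theta$ of an affine function. Then $G$ is within $2\theta$ of its chord, whose slope we call $g$. If $j$ of the points $\xi_k$ fall in the interval, the longest gap they leave in it has conditional mean
$$\frac b{j+1}\sum_{i=1}^{j+1}\frac1i\ge\frac{b\log(j+2)}{j+1}.$$
Moreover, $j\le2Nb$ with probability at least $1/2$. Across this gap, $G$ increases by at least $g$ times its length, minus $4\theta$. Consequently
$$g\log(2+Nb)/N\le C(d+\theta). \tag{16}$$
Since $N\ell=\frac12\sqrt{N\rho}$, this gives $\Lambda_n(G)\le C(d+\omega)$.

**Lemma 4.3.** *Let $r$ be a $1$-Lipschitz function with $\ell\le r\le\rho/2$ and $\varepsilon(t,r(t))\le\theta$ for all $t$. Then some $H\in\mathcal H$ satisfies*
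$$\|G-H\|\le3\theta,\qquad|h'|\le C\theta/r^2,\qquad\|hL\|/N\le C(d+\theta).$$

*Proof.* Cut $[0,1]$ into intervals $\mathcal I_j=[x_{j-1},x_j]$ with $\int_{\mathcal I_j}dt/r(t)\in[1/8,1/4]$. On each of them $\log r$ varies by at most $1/4$, so $r(t)/11\le|\mathcal I_j|\le r(t)/3$ for $t\in\mathcal I_j$. In particular, $G$ is within $\theta$ of an affine function on $\mathcal I_j\cup\mathcal I_{j+1}$.

Let $P$ be the polygon interpolating $G$ at the $x_j$, with slope $g_j\ge0$ on $\mathcal I_j$. Put $b_j=\frac12\min(|\mathcal I_j|,|\mathcal I_{j+1}|)$. Then $\|G-P\|\le2\theta$ and $|g_{j+1}-g_j|\le2\theta/b_j$.

Let $h$ pass linearly from $g_j$ to $g_{j+1}$ on each window $[x_j-b_j,x_j+b_j]$, and let $h=P'$ elsewhere. Its primitive $H$ equals $P$ outside the windows and differs from it by at most $\theta/2$ inside them. On the $j$th window, $|h'|\le\theta/b_j^2\le C\theta/r^2$. Finally, $h(t)$ is a convex combination of slopes $g_j$ of intervals of length at least $c\ell(t)$, so (16) gives the last bound. ∎

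Taking $r=\ell$ and $\theta=\omega$, we obtain $H_0\in\mathcal H$ with
$$\|G-H_0\|+\|\rho h_0'\|/N\le C\omega,\qquad\|h_0L\|/N\le C(d+\omega). \tag{17}$$

#### 4.5.3. The bias controls the modulus

We prove that $\omega\le Cd$. Otherwise there is a sequence of triples $(G,n,m)$ along which $d/\omega\to0$. All limits in this argument are along that sequence.

Choose $t$ with $\varepsilon(t,\ell(t))\ge\omega/2$. By (13), $\varepsilon(t,\ell(t))\le Cd\sqrt{N\rho(t)}$, so $N\rho(t)\to\infty$. By (17), it follows that $h_0(t)/(N\omega)\to0$. Put $s=\sqrt{t(1-t)/N}$, so that eventually $\ell(t)\le s$. Define
$$f(y)=\frac{G(t+sy)-H_0(t)-h_0(t)sy}\omega$$
when $t+sy\in[0,1]$, and $f(y)=0$ otherwise.

For $u$ between $t$ and $z\in[0,1]$, concavity gives $\rho(u)\ge\rho(t)|z-u|/|z-t|$. Taylor's formula and (17) then give
$$|H_0(z)-H_0(t)-h_0(t)(z-t)|\le CN\omega(z-t)^2/\rho(t).$$
Hence $|f(y)|\le C(1+y^2)$.

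Let $\chi_y=(\xi(t+sy)-t)/s$. Since $|\mathbb E\xi(u)-u|\le1/N$, (13) implies
$$|\mathbb Ef(\chi_y)-f(y)|\le\frac{d+h_0(t)/N}\omega\to0.$$
For bounded $y$, the variable $\xi(t+sy)$ has a Beta law whose two parameters tend to infinity. By Stirling's formula and Scheffé's lemma, the total variation distance between the law of $\chi_y$ and $\mathcal N(y,1)$ tends to zero, locally uniformly in $y$. The fourth moments of $\chi_y$ are locally bounded. Therefore $f*\phi-f\to0$ locally uniformly, where $\phi$ is the standard normal density.

The functions $f*\phi$ are locally bounded and equicontinuous. Along a subsequence, $f$ thus converges locally uniformly to a function $f_\infty$ of at most quadratic growth, with $f_\infty*\phi=f_\infty$. The Fourier transform of $f_\infty$ is supported at $0$, so $f_\infty$ is a polynomial of degree at most two. For such a polynomial, $f_\infty*\phi-f_\infty=f_\infty''/2$. Hence $f_\infty$ is affine, and $\varepsilon(t,\ell(t))=o(\omega)$. This is a contradiction.

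So $\omega\le Cd$. Consequently $\Lambda_n(G)\le Cd$, and (17) becomes
$$\|G-H_0\|+\|h_0L\|/N+\|\rho h_0'\|/N\le Cd. \tag{18}$$
By (2), $R_n(G)\le Cd\log\log(3N)$. Also
$$1=\int_0^1h_0\le CNd\int_0^1\frac{dt}{L(t)}\le\frac{CNd}{\log N}.$$
Together with (15) and $\tau\le n\wedge m\le2\tau$, this proves (4).

#### 4.5.4. Removing the iterated logarithm

It remains to prove that $R_n(G)\le Cd$ when $m\ge n^2$. With (15), this gives the assertion for $m\ge n^2$. Applied at the test size $\max(m,n^2)$, it also gives the lower bound in (3).

Let $\theta=C_1d\ge\omega$. The absolute constant $C_1$ is chosen at the end, and no other constant below depends on it. Put
$$r(t)=\max\{r\le\rho(t)/2:\varepsilon(t,r)\le\theta\}.$$
Then $r\ge\ell$. The function $r$ is $1$-Lipschitz, because an affine approximation remains valid on subintervals. Lemma 4.3 gives $R_n(G)\le C(d+\theta)+C\theta[\ell^2/r^2]$.

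Since $\ell^2/r^2\le1$, the bound $[\ell^2/r^2]\le C$ follows from the next claim.

*Claim. There are absolute constants $\kappa\in(0,1)$ and $p_0$ such that, for $p\ge p_0$, fewer than $p$ blocks contain a point $t$ with $r(t)^2\le\kappa\,\ell(t)^2\log p$.*

Suppose that $p$ blocks contain such a point, with $p$ large.

**Selecting levels.** Put $k=\lfloor\sqrt p\rfloor$. List these blocks by increasing index, and keep those in positions $k,2k,\dots,k^2$. The corresponding points $t_1,\dots,t_k$ satisfy $N\rho(t_i)\ge2^{k-1}$ and $\rho(t_{i+1})\ge2^{k-1}\rho(t_i)$. For large $p$, both $r(t_i)$ and $1/N$ are at most $\rho(t_i)/20$. By continuity of $G$, we then have $\varepsilon(t_i,r(t_i))=\theta$.

On $[t_i-r(t_i),t_i+r(t_i)]$, let $s_i$ maximise the distance between $G$ and its chord. This maximal distance is at least $\theta$. Let $a_i$ be the distance from $s_i$ to the nearer endpoint. Define
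$$F_i(z)=G(s_i+z)-G(s_i),\qquad\widetilde F_i(z)=-F_i(-z),\qquad\Delta_i=F_i-\widetilde F_i.$$
Thus $\Delta_i(z)=G(s_i+z)+G(s_i-z)-2G(s_i)$. Subtracting the chord shows that $|\Delta_i(a_i)|\ge\theta$. Keep at least $k/2$ indices for which $\Delta_i(a_i)$ has the same sign. We assume that it is positive; otherwise exchange $F$ and $\widetilde F$ in the final comparison.

For $z\ge a_i$ we have
$$|\Delta_i(z)-\Delta_i(a_i)|\le Cd\Big(1+\frac{N(z^2-a_i^2)}{\rho(s_i)}\Big). \tag{19}$$
For $z\le\rho(s_i)/2$, this follows from (18), by integrating $|h_0(s_i+y)-h_0(s_i-y)|\le CNd\,y/\rho(s_i)$. For larger $z$ it follows from (13), since $z^2-a_i^2\ge z\rho(s_i)/4$.

**Gaussian coordinates.** Use the coupling of Lemma 4.2, and put $z_i=V(s_i)/\sqrt n$. Let $\sigma_i^2=s_i(1-s_i)/n$, which is of order $\rho(s_i)/N$. Set $v_i=z_i/\sigma_i$ and $u_i=a_i/\sigma_i$.

Then $u_i^2\le C\kappa\log p$, and we fix $\kappa$ so that $u_i^2\le\frac12\log p$. For large $p$, each event $E_i=\{v_i\ge u_i\}$ has probability at least $p^{-1/3}$. After discarding further indices, we may assume $1\le\sum_i\mathbb P(E_i)\le2$.

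There are at most $k$ variables $v_i$, and their correlations are at most $C2^{-k/2}$. By Pinsker's inequality, their joint law is within $o(1)$ in total variation of that of independent standard normal variables, as $p\to\infty$. Hence, for large $p$,
$$\mathbb P\Big(\bigcup_iE_i\Big)\ge\frac12,\qquad\sum_i\mathbb E\big[(1+v_i^2-u_i^2)\mathbf 1_{E_i}\big]\le3\sum_i\mathbb P(E_i)\le6. \tag{20}$$
The second bound uses $y(1-\Phi(y))\le\phi(y)$.

We also have
$$\mathbb E\max_i|Y(s_i)-F_i(z_i)|\le Cd. \tag{21}$$
Indeed, $\mathbb E\|\mathrm{FCP}-A\|\le C/\sqrt m\le Cd$, by $m\ge n^2$ and (13). Further, on $\mathcal E_x$, we have $|G(\xi(s_i))-G(s_i+z_i)|\le Cdx$ for all $i$. This follows from Lemma 4.2(a) and (d), combined with (18) when $N\rho(s_i)\ge C_0x$, and with (13) otherwise. Integrating in $x$ gives (21).

**Comparison.** Let
$$\Psi(y)=\max_i\big(y_i-\widetilde F_i(a_i)\big)_+,$$
and write $F=(F_i(z_i))_i$ and $\widetilde F=(\widetilde F_i(z_i))_i$. The vector $-F$ has the law of $\widetilde F$. By (12) and (21),
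$$|\mathbb E\Psi(F)-\mathbb E\Psi(\widetilde F)|\le Cd.$$

Each $\widetilde F_i$ is nondecreasing. Outside $\bigcup_iE_i$, we therefore have $\Psi(\widetilde F)=0\le\Psi(F)$. On $\bigcup_iE_i$, there is an index $i$ with $z_i\ge a_i$ and $\Psi(\widetilde F)=\widetilde F_i(z_i)-\widetilde F_i(a_i)$. For this index, (19) gives
$$\Psi(F)-\Psi(\widetilde F)\ge\Delta_i(z_i)\ge\theta-Cd(1+v_i^2-u_i^2).$$
Taking expectations and using (20), we find $\theta\le C_2d$, where $C_2$ does not depend on $C_1$. Choosing $C_1>C_2$ gives a contradiction. This proves the claim and the theorem. ∎

## 5. Conclusion

The error in the Gaussian approximation of the FCP has three sources: the discreteness of the test sample, the gaps in the calibration sample, and the nonlinearity of the shift. Theorem 3.3 gives their combined order for every continuous $G$. The interaction between the two samples, which produces the Bahadur–Kiefer remainder in the classical construction, adds nothing to this order.

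Three limitations remain. For a single test size $m<n^2$, our bounds can differ by a factor of at most $C\log\log(3N)$ when $G$ is rough on many blocks at once. The constants are not computed, and one of them comes from a compactness argument. Weighted conformal $p$-values are not treated.

## Appendix A. Proof of Lemma 4.2

In this appendix $t_k=k/N$, so that $N\rho(t_k)=1+\min(k,N-k)$. Each estimate below holds with probability at least $1-Ce^{-x}$, and $\mathcal E_x$ is the intersection of these events. Parts (b) and (c) hold for any Brownian bridge.

**Part (b).** Let
$$Q_k=\Big(\int_{1/N}^{8\rho(t_k)}\operatorname{osc}(t_k,r)^2\,\frac{dr}{r^2}\Big)^{1/2}.$$
Since $\mathbb E\operatorname{osc}(t,r)^2\le Cr$, we have $\mathbb EQ_k^2\le CL(t_k)$. The variable $Q_k$ is a continuous seminorm of $V$. For an absolutely continuous $f$ vanishing outside $(0,1)$, Hardy's inequality gives
$$Q_k(f)^2\le\int_0^\infty\Big(\frac1r\int_{t_k-r}^{t_k+r}|f'|\Big)^2dr\le8\int_0^1f'^2.$$
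Apply (T4) with $y=x+2\log(N\rho(t_k))$ and sum over $k$. This yields $Q_k^2\le CL_x(t_k)$ for all $k$.

If $|t-t_k|\le1/N$, then $\rho(t)/\rho(t_k)\in[1/2,2]$, and $\operatorname{osc}(t,r)\le\operatorname{osc}(t_k,2r)$ for $r\ge1/N$. This bounds the integral in (b). Restricting that integral to $[1/N,2/N]$ bounds the other term.

**Part (c).** Rank the blocks by decreasing supremum of $|\rho h'|$, and let $\pi_i$ be the rank of $B_i$. Put $y_i=x+2\log\min(i+1,\pi_i)$, so that $\sum_ie^{-y_i}\le Ce^{-x}$. Apply the second bound of (T3) with $a=2^{i+3}/N$ and with $y_i$ in place of $x$. It gives $V^*(t)^2\le C\rho(t)y_i$ for all $i$ and all $t\in B_i$. Both inequalities in (c) follow.

**Part (a).** Write $\xi_k=\Sigma_k/\Sigma_N$, where $\Sigma_k$ is the $k$th partial sum of $N$ independent standard exponential variables. Apply (T2) to the first $N'=\lfloor N/2\rfloor$ variables. Apply it independently to the remaining ones, read backwards. Joining the two Brownian paths gives a Brownian motion $W$ on $[0,N]$.

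Put $\delta_k=\Sigma_k-k-W(k)$. A union bound gives
$$|\delta_k|\le C(x+\log(1+k))\quad(k\le N'),\qquad|\delta_N-\delta_k|\le C(x+\log(1+N-k))\quad(k\ge N').$$
Let $V(t)=(W(Nt)-tW(N))/\sqrt N$. By concavity, $t_k\log(1+N)\le\log(1+k)$, and likewise at the other end. Hence
$$|\Sigma_k-t_k\Sigma_N-\sqrt N\,V(t_k)|=|\delta_k-t_k\delta_N|\le CL_x(t_k).$$
We may also assume $\|V\|\le\sqrt x$.

If $x\le cN$, Bernstein's inequality gives $|\Sigma_N-N|\le C\sqrt{Nx}\le N/2$. Dividing the last display by $\Sigma_N$, we get
$$|\xi_k-t_k-V(t_k)/\sqrt N|\le CL_x(t_k)/N.$$
If $x>cN$, the same bound holds because its left side is at most $1+\sqrt{x/N}$. Replacing $\sqrt N$ by $\sqrt n$ costs at most $C\sqrt x/N$. Part (b) extends the bound from the grid to all $t$.

**Part (d).** By (a) and (c),
$$|\xi(t)-t|+|V(t)|/\sqrt n\le C\sqrt{\rho(t)L_x(t)/N}+CL_x(t)/N.$$
If $N\rho(t)\ge C_0x$ with $C_0\ge e$, then $L_x(t)/(N\rho(t))\le(1+\log C_0)/C_0$. The right side is then at most $\rho(t)/2$ for $C_0$ large. Otherwise $L_x(t)\le x+\log(C_0x)\le Cx$, and the right side is at most $Cx/N$. ∎

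## Appendix B. Standard tools

In (T1)–(T3), $x\ge1$ is arbitrary.

**(T1)** (Komlós, Major and Tusnády, 1975.) For each $m$, a uniform sample of size $m$ can be coupled with a Brownian bridge $U_0$ so that
$$\mathbb P\big(\|m(\widehat F_m-I)-\sqrt m\,U_0\|>C(x+\log m)\big)\le Ce^{-x}.$$

**(T2)** (Komlós, Major and Tusnády, 1975, 1976.) The partial sums $\Sigma_j$ of independent standard exponential variables can be coupled with a Brownian motion $W$ so that, for all $k\ge1$,
$$\mathbb P\Big(\max_{j\le k}|\Sigma_j-j-W(j)|>C(x+\log k)\Big)\le Ce^{-x}.$$

**(T3)** For a Brownian bridge $V$ and $a>0$, each of the following holds with probability at least $1-Ce^{-x}$:
$$\sup_{|s-t|\le a}|V(s)-V(t)|\le C\sqrt{a(x+\log(1+1/a))},\qquad\sup_{\min(s,1-s)\le a}|V(s)|\le C\sqrt{ax}.$$
Both follow from the reflection principle and a union bound.

**(T4)** (Gaussian concentration.) Let $Q$ be a continuous seminorm on the continuous functions on $[0,1]$ that vanish at both endpoints. Suppose $Q(f)^2\le b\int_0^1f'^2$ whenever $f$ is absolutely continuous. Then, for a Brownian bridge $V$ and $y>0$,
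$$\mathbb P\big(Q(V)>\mathbb EQ(V)+\sqrt{2by}\big)\le e^{-y}.$$

**(T5)** (Mallows, 1968.) If $(X_j)$ is multinomial, then $\mathbb P(X_j\le k_j\text{ for all }j)\le\prod_j\mathbb P(X_j\le k_j)$ for all real $k_j$.
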